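\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newenvironment{proof}{\par\medskip\noindent{\it Proof.} }{\hfill$\blacksquare$\par\medskip}
\def\la{\lambda}\def\vp{\varphi}\def\g{\gamma}\def\Om{\Omega}\def\t{\theta}
\def\BC{{\mathbb C}}\def\BR{{\mathbb R}}\def\BF{{\mathbb F}}
\def\cB{{\mathcal B}}\def\cM{{\mathcal M}}\def\cU{{\mathcal U}}
\def\tr{\mathop{\rm tr}}\def\hcap{\mathop{\rm hcap}}\def\diag{\mathop{\rm diag}}

\title{Weyl functions with branch points and the behaviour at infinity\\ of skew-self-adjoint Dirac-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Skew-self-adjoint Dirac-type systems with $p\times q$ potentials are considered. The Weyl function is assumed to continue meromorphically along all paths in a half-plane which avoid a compact polar set. It is proved that such a system has exact Lyapunov exponents and that its potential has a mean intensity, which vanishes precisely when the Weyl function is single-valued. For finitely many branch points the exponents are imaginary parts of Abelian integrals on an algebraic curve. For $p=q=1$ the mean intensity is twice the least half-plane capacity of a cut which makes the Weyl function single-valued. No genericity is assumed. The same method gives the weak long-time limit of the intensity for the focusing matrix nonlinear Schr\"odinger equation with step-like finite-gap data.
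\end{abstract}

MSC(2020) 34A55; 34B20; 34D08; 35Q55; 31A15; 58E20

\section{Introduction}

We study the skew-self-adjoint Dirac-type system
\begin{equation}\label{sys}
\frac{d}{dx}u(x,\la)=\big(i\la j+jV(x)\big)u(x,\la),\qquad x\ge0,
\end{equation}
where
\[
j=\begin{bmatrix}I_p&0\\0&-I_q\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
\]
and the potential $v$ is a $p\times q$ matrix function. It is the spectral problem of the focusing matrix nonlinear Schr\"odinger equation (NLSE). The choice $p=1$ gives the Manakov system.

The Weyl function $\vp$ of (\ref{sys}) is subject to no positivity condition. Any function which is analytic in a half-plane and behaves reasonably at infinity is a Weyl function, and $v$ is recovered on each interval $[0,l]$ by inverting a structured operator $S_l\ge I$ \cite{Sa,FKS,FKRS}. This procedure does not show how $v$ behaves as $x\to\infty$. Explicit formulas are available for rational $\vp$ \cite{GKS,FKKS}. Fritzsche, Kirstein and Sakhnovich \cite{FKS} found them also for rational functions multiplied by delay factors $e^{-2i\la D}$, in which case $S_l$ is semiseparable. All these functions are single-valued, whereas already the Weyl function of a constant nonzero potential has a branch point.

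In rational approximation the passage to functions with branch points was made by Stahl \cite{St}. If a scalar function continues along all paths off a polar set, then its Pad\'e approximants are governed by a cut of minimal logarithmic capacity. See \cite{AY} for strong asymptotics, and \cite{Nu} for Nuttall's conjectures on several functions.

Related extremal problems occur for the scalar focusing NLSE. They go back to the theory of Lax and Levermore \cite{LL} and were developed in \cite{KMM,KR}. The work closest to ours is that of Bertola and Tovbis \cite{BT}. For $p=q=1$ they minimize a Dirichlet energy over cuts in the half-plane, and identify the minimum with the average intensity of a finite-gap solution or a soliton condensate. The potential with a prescribed Weyl function is not considered there. Long-time asymptotics for non-decaying data were obtained by constructing a suitable Abelian integral in each case; see \cite{BM,BLS} for the scalar equation and \cite{ZGXJ} for two components. We know of no general existence theorem for such integrals when $p+q>2$.

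This paper gives a theorem of Stahl's type for (\ref{sys}), for all $p$ and $q$. Suppose that $\vp$ continues meromorphically along all paths in the half-plane which avoid a compact polar set $E$. We prove (Theorem \ref{main}) that the limits
\[
\g_k(\la)=\lim_{x\to\infty}\frac1x\log s_k\big(u(x,\la)\big),\qquad
\cM=\lim_{x\to\infty}\frac1x\int_0^x\tr v(y)^*v(y)\,dy
\]
exist, the first one off a polar set. Here $s_k$ are the singular values. Both limits are expressed through the unique solution of a Dirichlet problem which is built from the branches of $\vp$. The mean intensity $\cM$ is zero if and only if $\vp$ is single-valued. If $E$ is finite, the $\g_k$ are imaginary parts of Abelian integrals with real periods. For $p=q=1$ the number $\cM/2$ is the minimal half-plane capacity of a cut (Corollary \ref{scalar}). If $E$ is allowed to be a segment, the mean intensity generically fails to exist (Proposition \ref{sharp}). Theorem \ref{nls} is the corresponding statement for the matrix NLSE. All these results concern exponential rates and averages. Pointwise asymptotics of $v$ are not claimed.

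The Dirichlet problem is posed for maps into a Euclidean building. We use the theory of such maps due to Gromov and Schoen \cite{GS}, Korevaar and Schoen \cite{KS}, and Breiner, Dees and Mese \cite{BDM}. That they describe exponential asymptotics in higher rank is an idea of Katzarkov, Noll, Pandit and Simpson \cite{KNPS}, who start from a given spectral curve. Here the curve is the unknown. The comparison of $u$ with the harmonic map is modelled on the maximum principle for Hermitian metrics in \cite{Do}. It is available because $u$ is unitary on the real axis.

Section \ref{prel} contains definitions and an a priori estimate. The harmonic map and its spectral curve are constructed in Section \ref{harm}, and compared with the fundamental solution in Section \ref{asym}. Section \ref{isp} treats the inverse problem and Section \ref{time} the NLSE.

We put $n=p+q$ and $\eta=-\Im\la$, and write $\BC_-$ for the half-plane $\eta>0$. Singular values are listed in decreasing order. The letter $C$ stands for various positive constants. Standard facts on subharmonic functions and polar sets may be found in \cite{Ra}.

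\section{Weyl functions. Preliminaries}\label{prel}

The potential $v$ is assumed to be locally bounded, and $u(0,\la)=I_n$. The Hermitian part of $i\la j+jV$ is $\eta j$. Hence $u$ is unitary for real $\la$, and
\begin{equation}\label{triv}
\|u(x,\la)^{\pm1}\|\le e^{x\eta}\quad(\eta\ge0),\qquad \det u(x,\la)=e^{i(p-q)\la x}.
\end{equation}
We use the definition from \cite{FKS}.

\begin{Dn}\label{weyl}
A $p\times q$ matrix function $\vp$, analytic in a half-plane $\eta>M$, is a Weyl function of (\ref{sys}) if
\[
\sup_{x\le l,\ \eta>M}\left\|e^{i\la x}u(x,\la)\begin{bmatrix}\vp(\la)\\I_q\end{bmatrix}\right\|<\infty
\quad\text{for every } l<\infty.
\]
\end{Dn}

The inverse spectral problem (ISP) is to find $v$ from $\vp$. We consider it for the following class. Put $\cU=\{\la\in\BC_-:|\la|>R_0\}$.

\begin{Dn}\label{adm}
A matrix function $\vp$ is admissible if, for some $R_0$ and some compact polar set $E\subset\BC_-\cap\{|\la|<R_0\}$, it is holomorphic in $\cU$, satisfies $\|\vp(\la)\|\le C/|\la|$ there, and continues meromorphically along every path in $\Om=\BC_-\setminus E$ which starts in $\cU$.
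\end{Dn}

Algebraic functions of order $O(1/\la)$ are admissible. Infinitely many branches and essential singularities at $E$ are allowed, and no continuation across the real axis is required.

Let $p=q$, let $\vp_0$ be admissible and holomorphic at infinity, let $D\ge0$ be diagonal and let $R$ be unitary. Then $\vp_0(\la)e^{-2i\la D}R$ is admissible, and it is a Weyl function by \cite[Theorem 2.3]{FKS}. Rational $\vp_0$ give the class solved explicitly in that paper.

The ISP and the NLSE will be treated together, in the following setting. Let $\t$ be a nonconstant real polynomial and put $\rho=-\Im\t$, so that $|e^{i\t}|=e^\rho$. Let $\vp_+$ and $\vp_-$ be admissible functions of sizes $p\times q$ and $q\times p$, with common $E$ and $R_0$. Increasing $R_0$, we assume that $\|\vp_\pm\|\le1/2$ in $\cU$. Put
\begin{equation}\label{G}
G=\begin{bmatrix}I_p&\vp_+\\ \vp_-&I_q\end{bmatrix}.
\end{equation}

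\begin{Dn}\label{A}
A family $u_N$ $(N\ge1)$ of entire $n\times n$ matrix functions satisfies condition {\rm(A)} if, for each $N$:
\begin{itemize}
\item[\rm(i)] $u_N$ is unitary on $\BR$ and $\det u_N=e^{iN(p-q)\t}$;
\item[\rm(ii)] $Y_N=u_NGe^{-iN\t j}$ is bounded in $\cU$;
\item[\rm(iii)] the off-diagonal blocks of $Y_N(-i\eta)$ are $O(1/\eta)$ as $\eta\to\infty$.
\end{itemize}
\end{Dn}

The bounds in (ii) and (iii) may depend on $N$ in any way. The next lemma makes the first of them quantitative.

\begin{La}\label{bar}
Let $f_1$ and $f_2$ be subharmonic and bounded above in $\BC_-\cap\{|\la|<9R_0\}$ and in $\cU$, respectively. Suppose that their boundary values on the real axis satisfy $f_1\le0$ and $f_2\le A_0$, where $A_0\ge0$. Suppose also that $|f_1-f_2|\le A$ for $2R_0\le|\la|\le8R_0$. Then
\[
\begin{aligned}
f_1&\le C(A_0+A)\eta &&(|\la|\le4R_0),\\
f_2&\le A_0+C(A_0+A)\eta/|\la|^2 &&(|\la|\ge4R_0),
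\end{aligned}
\]
where $C$ depends only on $R_0$.
\end{La}

\begin{proof}
Let $\omega_1$ be the harmonic measure of the semicircle $|\la|=8R_0$ with respect to the part of $\BC_-$ inside it. Let $\omega_2$ be that of $|\la|=2R_0$ with respect to the part outside it. Denote by $m_k$ the supremum of $\max(f_k,0)$ on the corresponding semicircle. Then $f_1\le m_1\omega_1$ and $f_2\le A_0+m_2\omega_2$.

On $|\la|=8R_0$ we have $\omega_2\le\kappa<1$. Therefore $m_2\le m_1+A$ and $m_1\le A_0+\kappa m_2+A$, so that $m_1,m_2\le C(A_0+A)$. Finally, $\omega_1\le C\eta$ for $|\la|\le4R_0$, and $\omega_2\le C\eta/|\la|^2$ for $|\la|\ge4R_0$.
\end{proof}

Under condition (A) the lemma applies to $f_1=\log\|u_N\|$ and $f_2=\log\|Y_N\|$, with $A_0=\log(3/2)$ and $A=CN$. We obtain, with $C$ independent of $N$,
\begin{equation}\label{apr}
\begin{aligned}
\log\|u_N\|&\le CN\eta &&(|\la|\le4R_0),\\
\log\|Y_N\|&\le C+CN\eta/|\la|^2 &&(|\la|\ge4R_0).
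\end{aligned}
\end{equation}

\section{Harmonic sections and the spectral curve}\label{harm}

Let $\BF$ be the field of meromorphic functions on the universal covering $\widetilde\Om$ of $\Om$. Fix a lift of $\cU$. Then the columns of $G$ become a basis of $\BF^n$. Denote by $W_1$ the span of the first $p$ columns and by $W_2$ the span of the last $q$.

A basis $e_1,\dots,e_n$ of $\BF^n$ and real numbers $g_1,\dots,g_n$ define a function on $\BF^n\setminus\{0\}$ by
\begin{equation}\label{nu}
\nu\Big(\sum c_ke_k\Big)=\max\{g_k:c_k\ne0\}.
\end{equation}
The numbers $g_k$, taken in decreasing order, are the \emph{weights} of $\nu$. The subspaces $\{\nu\le c\}\cup\{0\}$ form its \emph{flag}. The function $\nu$ is determined by its flag and weights.

Let $\cB$ be the set of all such functions, and let $o$ be the zero function. The functions (\ref{nu}) with a fixed basis form an \emph{apartment}, which is a copy of $\BR^n$. Any two flags are spanned by subsets of one basis. Hence any two points of $\cB$ lie in a common apartment, and $d(\nu,\nu')$ denotes their Euclidean distance in it. The space $(\cB,d)$ is the product of a line and the Euclidean cone over the spherical building of $SL_n(\BF)$. It is a complete CAT(0) space and a Euclidean building in the sense of \cite{KL}.

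Working in a common apartment, one sees that the vector of weights is a $1$-Lipschitz function of $\nu$, and that
\begin{equation}\label{lip}
|\nu(e)-\nu'(e)|\le d(\nu,\nu')\qquad(e\in\BF^n\setminus\{0\}).
\end{equation}
In particular, a member of the flag which corresponds to a gap between two consecutive weights does not change under small changes of $\nu$. For a subspace $W$, let $\nu[W]$ be the sum of the weights of the restriction of $\nu$ to $W$. By (\ref{lip}) we have $|\nu[W]-\nu'[W]|\le n\,d(\nu,\nu')$.

Deck transformations act on $\BF$, and so they act on $\cB$ by isometries which fix $o$. A \emph{section} is an equivariant map $h:\widetilde\Om\to\cB$; sections over subdomains are defined likewise. Over a disc in $\Om$ we choose a lift, and regard $h$ as a map into $\cB$ and elements of $\BF$ as meromorphic functions of $\la$. The weights of a section, its energy density and the distance between two sections are functions on $\Om$ itself. A section is \emph{harmonic} if it locally minimizes the energy. We need four known facts.

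\begin{itemize}
\item[(H1)] In a bounded Lipschitz domain, Lipschitz boundary data have an energy minimizing extension \cite[Theorem 2.2]{KS}. The proof uses only the convexity of the energy and the Poincar\'e inequality for the distance between two maps, so it applies to sections.
\item[(H2)] The distance between two harmonic maps is subharmonic. Indeed, the pair is a harmonic map into $\cB\times\cB$, the function $d$ is convex there, and harmonic maps pull back convex functions to subharmonic ones \cite{LMTV}.
\item[(H3)] A harmonic map $h$ is locally Lipschitz. If it is harmonic in a disc of radius $r$, then at the centre $|\nabla h|\le Cr^{-1}\sup d(h,o)$. This is \cite[Theorem 2.4.6]{KS} combined with Caccioppoli's inequality. Locally uniform limits of harmonic maps are harmonic.
\item[(H4)] For a harmonic map of a plane domain into a Euclidean building, not necessarily locally finite, the points with no neighbourhood mapped into a single apartment form a closed set of Hausdorff dimension zero \cite[Theorem 1.1]{BDM}.
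\end{itemize}

Over $\cU$, define $h_0(\la)$ by (\ref{nu}), taking the columns of $G$ as the basis. The first $p$ columns get the weight $\rho(\la)$ and the last $q$ get $-\rho(\la)$. This section is harmonic, since it lies in one apartment and has harmonic coordinates.

\begin{Pn}\label{ex}
There is a unique harmonic section $h$ over $\Om$ such that
\begin{equation}\label{hb}
d(h,o)\le C\eta\quad(|\la|\le4R_0),\qquad
d(h,h_0)\le C\eta/|\la|^2\quad(|\la|\ge4R_0).
\end{equation}
Its weights $\g_1\ge\dots\ge\g_n$ satisfy $\g_1+\dots+\g_n=(p-q)\rho$.
\end{Pn}

\begin{proof}
Choose smoothly bounded closed neighbourhoods $E_m\subset\BC_-\cap\{|\la|<R_0\}$ of $E$ which decrease to $E$ and have connected complements. For $m>9R_0$ put $\Om_m=\{\la\in\BC_-\setminus E_m:|\la|<m\}$. Let $h_m$ be the energy minimizing section over $\Om_m$ which equals $h_0$ on the semicircle $|\la|=m$ and $o$ on the rest of the boundary.

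By (H2), the functions $f_1=d(h_m,o)$ and $f_2=d(h_m,h_0)$ are subharmonic. They are bounded by the maximum principle. They remain subharmonic when $f_1$ is extended by zero to $E_m$ and $f_2$ is extended by zero to $|\la|\ge m$. Both vanish on the real axis, and $|f_1-f_2|\le\sqrt n\,|\rho|$. Lemma \ref{bar} gives (\ref{hb}) for $h_m$, with $C$ independent of $m$.

Let $m'>m$. The subharmonic function $d(h_m,h_{m'})$ on $\Om_m$ vanishes on the real axis. It is at most $C/m$ on the semicircle and at most $C$ on $\partial E_m$. Since $E$ is polar, the harmonic measure of $E_m$ tends to zero locally uniformly in $\Om$. Hence the $h_m$ converge locally uniformly to a harmonic section $h$, which satisfies (\ref{hb}).

The distance between two harmonic sections satisfying (\ref{hb}) is bounded and subharmonic. It extends across $E$ and tends to zero at $\BR\cup\{\infty\}$, so it vanishes. The sum of the weights is a multiple of the coordinate on the line factor of $\cB$, and is therefore harmonic. The same argument, applied to $|\sum\g_k-(p-q)\rho|$, proves the last assertion.
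\end{proof}

\begin{Pn}\label{loc}
There is a closed polar subset $\Sigma$ of $\BC_-$, with $E\subset\Sigma$ and $\Sigma\setminus E$ countable, which has the following property. In a neighbourhood of each point of $\BC_-\setminus\Sigma$, the section $h$ is given by (\ref{nu}) with a fixed basis $e_k\in\BF^n$ and harmonic functions $g_k(\la)$, and the matrix function $B=[e_1\ \dots\ e_n]$ is holomorphic and invertible.
\end{Pn}

\begin{proof}
Let $Z\subset\Om$ be the exceptional set in (H4). Near a point of $\Om\setminus Z$, the map $h$ lies in an apartment and its coordinates $g_k$ are harmonic. The unordered family of germs $g_k$ is determined by the weights, since their order is locally constant on a dense open set. Hence
\begin{equation}\label{chi}
\chi(\la,y)=\prod_{k=1}^n\big(y-y_k(\la)\big),\qquad y_k=-2i\,\frac{\partial g_k}{\partial\la},
\end{equation}
is a well-defined polynomial in $y$ with coefficients holomorphic in $\Om\setminus Z$. By (H3) the coefficients are locally bounded in $\Om$. Since $Z$ has zero length, they are holomorphic in $\Om$.

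Outside a discrete set $Z_1\subset\Om$ the roots of $\chi$ are locally holomorphic. Let $U\subset\Om\setminus Z_1$ be a disc and let $P_k$ be primitives of the roots in $U$. Near a point of $U\setminus Z$ we have $g_k=-\Im P_k+c_k$. The unordered family of pairs $(y_k,c_k)$ is locally constant, and $U\setminus Z$ is connected and dense. So the $g_k$ extend to harmonic functions in $U$, and their values are the weights of $h$ throughout $U$.

Let $\Gamma\subset U$ be the set where two non-identical functions $g_k$ take the same value. Outside a discrete set, $\Gamma$ is a smooth curve. Off $\Gamma$ the flag of $h$ is locally constant by (\ref{lip}). Thus only two flags occur off $\Gamma$ near a smooth point of $\Gamma$, one on each side. They are spanned by subsets of one basis. The corresponding apartment is closed, so it contains the image of a whole neighbourhood. This shows that $Z$ is countable.

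Cover $\Om\setminus Z$ by a locally finite family of closed discs, each mapped into an apartment. Let $\Sigma$ consist of $E$, of $Z$, and of the poles of $B$ and $B^{-1}$ in these discs. Each disc contains finitely many such poles, and the proposition follows.
\end{proof}

\begin{Pn}\label{curve}
Let $E$ be finite. Then the coefficients of $\chi$ are real rational functions with finite poles only in $E\cup\overline E$, and the roots of $\chi$ are real for real $\la$. The function $-\Im\int y\,d\la$, where the integration starts from a point over $\BR$, is single-valued on each component of the curve $\chi=0$. Its values over $\la\in\Om$, counted with multiplicities, are $\g_1(\la),\dots,\g_n(\la)$.
\end{Pn}

\begin{proof}
From (H3) and (\ref{hb}) we get
\begin{equation}\label{yb}
|y_k(\la)|\le C(1+|\la|)^C\big(1+1/{\rm dist}(\la,E)\big).
\end{equation}
So the coefficients of $\chi$ have at most poles in $E$, and have nontangential limits at almost every $\xi\in\BR$. Let $y^0$ be a root of the limit polynomial at such a point $\xi$.

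Fix $T>0$. For small $\eta$, take the horizontal segment of length $T\eta$ centred at $\xi-i\eta$, choosing $\eta$ so that it misses $Z_1$. Continue along it a function $g_k$ whose root $y_k$ is close to $y^0$. This root stays close to $y^0$, so $g_k$ changes in modulus by $T\eta(|\Im y^0|+o(1))$. But $g_k$ remains one of the weights, and $|g_k|\le C\eta$ by (\ref{hb}). Hence $|\Im y^0|\le2C/T$ for every $T$, and $y^0$ is real.

The coefficients therefore extend across $\BR$ by reflection. They are rational by (\ref{yb}). Continue a germ $g_k$ along a path in $\Om\setminus Z_1$ to the real axis. It tends to zero by (\ref{hb}), so it equals the stated integral and depends only on the point of the curve. Odd reflection extends this function to the rest of the curve.
\end{proof}

\section{Asymptotics of the fundamental solution}\label{asym}

In this section $u_N$ satisfies condition (A), and $h$ is the section from Proposition \ref{ex}.

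\begin{Tm}\label{exp}
In each neighbourhood from Proposition \ref{loc} we have
\begin{equation}\label{fact}
u_NB=X_N\diag\{e^{Ng_1},\dots,e^{Ng_n}\},\qquad \|X_N^{\pm1}\|\le e^{o(N)},
\end{equation}
locally uniformly as $N\to\infty$. Consequently $N^{-1}\log s_k(u_N)\to\g_k$ locally uniformly in $\BC_-\setminus\Sigma$.
\end{Tm}

\begin{proof}
Let $N\to\infty$ along an arbitrary sequence. In such a neighbourhood put
\[
f_N=\max_k\big(N^{-1}\log\|u_Ne_k\|-g_k\big).
\]
These functions are subharmonic, and they are locally uniformly bounded above by (\ref{apr}). Let $f$ be the upper semicontinuous regularization of $\limsup f_N$. It is subharmonic or identically $-\infty$.

The function $f$ does not depend on the basis. Indeed, let $e_l'$, $g_l'$ be another local representation of $h$, and write $e_l'=\sum_kT_{kl}e_k$. The $T_{kl}$ are holomorphic, and (\ref{nu}) shows that $T_{kl}\equiv0$ unless $g_k\le g_l'$. Hence $f_N'\le f_N+O(1/N)$ locally, and the reverse inequality holds by symmetry. Thus $f$ is defined on all of $\BC_-\setminus\Sigma$.

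For $|\la|\le4R_0$, estimates (\ref{apr}) and (\ref{hb}) give $f\le C\eta$. For $|\la|>4R_0$, expand $e_k$ in the columns of $G$. The coefficients are holomorphic. By (\ref{lip}), only columns whose $h_0$-weight is at most $g_k+d(h,h_0)$ occur. Since $u_NG=Y_Ne^{iN\t j}$, it follows that
\[
\limsup f_N\le d(h,h_0)+\limsup N^{-1}\log\|Y_N\|\le C\eta/|\la|^2,
\]
and the last bound holds for $f$ as well.

So $f$ is bounded above and extends subharmonically across the polar set $\Sigma$. Its upper limits at $\BR\cup\{\infty\}$ are nonpositive. Therefore $f\le0$. Define $X_N$ by the equality in (\ref{fact}). Hartogs' lemma gives $\|X_N\|\le e^{o(N)}$ locally uniformly.

Finally, $|\det u_N|=e^{N(p-q)\rho}=e^{N\sum g_k}$. Hence $|\det X_N|=|\det B|$, and Cramer's rule gives the bound for $X_N^{-1}$.
\end{proof}

The intensity of the potential appears in the term of order $1/\la$ at infinity. To compute this term, put
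\[
w_1=h[W_1]-p\rho,\qquad w_2=h[W_2]+q\rho\qquad(\la\in\cU),
\]
\[
\beta_k(R)=\frac{4R}\pi\int_0^\pi w_k(Re^{-i\alpha})\sin\alpha\,d\alpha\qquad(k=1,2).
\]
Let $Y_{N,11}$ and $Y_{N,22}$ be the diagonal blocks of $Y_N$, and put
\begin{equation}\label{mu}
\mu_N=\limsup_{\eta\to\infty}\,2\eta\log|\det Y_{N,22}(-i\eta)|.
\end{equation}

\begin{Pn}\label{mass}
The limits $\lim_{N\to\infty}\mu_N/N$ and $\lim_{R\to\infty}\beta_2(R)$ exist, are finite and are equal.
\end{Pn}

\begin{proof}
First we show that $\beta_1(R)+\beta_2(R)\to0$. Since $w_1$ and $w_2$ vanish when $h$ is replaced by $h_0$, (\ref{hb}) gives $|w_k|\le C/|\la|$ for large $|\la|$. In particular the $\beta_k$ are bounded.

Suppose that $\rho>d(h,h_0)$ at some point. By (\ref{lip}), $W_2$ is then the member $\{h\le0\}\cup\{0\}$ of the flag. The restriction of $h$ to the complement $W_1$ has the remaining $p$ weights. Hence $h[W_1]+h[W_2]=\sum\g_k$, that is, $w_1+w_2=0$. The same holds if $\rho<-d(h,h_0)$. Thus on $|\la|=R$ the sum $w_1+w_2$ is supported where $|\rho|\le C/R$. The angular measure of this set tends to zero, which proves the claim.

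Next we show that
\begin{equation}\label{up}
\limsup_{N\to\infty}N^{-1}\log|\det Y_{N,kk}(\la)|\le w_k(\la)\qquad(\la\in\cU\setminus\Sigma).
\end{equation}
Take $k=2$. Choose a basis of $W_2$ in which the restriction of $h(\la)$ has the form (\ref{nu}), and expand it in the $e_k$. We see that the exterior product of the last $q$ columns of $G$ involves only those $e_{k_1}\wedge\dots\wedge e_{k_q}$ for which $g_{k_1}+\dots+g_{k_q}\le h[W_2]$ at $\la$. Its coefficients are holomorphic at $\la$. By (\ref{fact}), the exterior product of the last $q$ columns of $Y_N$ has norm at most $\exp\{N(h[W_2]+q\rho+o(1))\}$. One of its coordinates is $\det Y_{N,22}$. The case $k=1$ is the same.

The function $F=\log|\det Y_{N,kk}|$ is subharmonic and bounded above in $\cU$. Since $u_N$ is unitary on $\BR$, the boundary values of $F$ there are at most those of $\frac12\log\det(I+\vp_\pm^*\vp_\pm)$, and so at most $C/|\la|^2$. Majorize $F$ by its Poisson integral in $\BC_-\cap\{|\la|>R\}$. This gives
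\[
\limsup_{\eta\to\infty}\,2\eta F(-i\eta)\le C+\frac{4R}\pi\int_0^\pi F(Re^{-i\alpha})\sin\alpha\,d\alpha,
\]
with $C$ independent of $N$. By (\ref{apr}), (\ref{up}) and Fatou's lemma, for each fixed $R>4R_0$ the right-hand side is at most $N\beta_k(R)+o(N)$.

Finally, $\det Y_N=\det G=1+O(\la^{-2})$. By (iii) in Definition \ref{A}, it follows that $\det Y_{N,11}\det Y_{N,22}=1+O(\eta^{-2})$ at $\la=-i\eta$. So the upper bound for $k=1$ is a lower bound for $\mu_N$, and
\[
-\beta_1(R)\le\liminf\mu_N/N\le\limsup\mu_N/N\le\beta_2(R).
\]
It remains to let $R\to\infty$.
\end{proof}

\section{ISP and Weyl functions with branch points}\label{isp}

Let (\ref{sys}) have an admissible Weyl function $\vp$. In this section we take
\[
\t(\la)=\la,\qquad \vp_+=\vp,\qquad \vp_-=0,\qquad N=x,\qquad u_N=u(x,\cdot).
\]
Then $\rho=\eta$. The function $h_0(\la)$ equals $-\eta$ on $W_2$ and $\eta$ off $W_2$, so it depends only on the graph $W_2$ of $\vp$.

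\begin{La}\label{ver}
This family satisfies condition {\rm(A)}, and $\mu_x=\int_0^x\tr v^*v\,dy$.
\end{La}

\begin{proof}
Property (i) is contained in (\ref{triv}). The first block column of $Y=uGe^{-i\la xj}$ is bounded by (\ref{triv}). The second one is bounded for $\eta>M$ by Definition \ref{weyl}, and in the rest of $\cU$ by (\ref{triv}). These bounds are locally uniform in $x$.

At $\la=-i\eta$ the blocks of $Y$ satisfy
\[
Y_{21}'=-2\eta Y_{21}-v^*Y_{11},\qquad Y_{12}'=2\eta Y_{12}+vY_{22},\qquad Y_{22}'=-v^*Y_{12},
\]
with $Y_{21}(0)=0$ and $Y_{22}(0)=I_q$. The first equation gives $Y_{21}=O(1/\eta)$. Integrating the second one backwards, we have for $y\le x$
\[
Y_{12}(y)=e^{-2\eta(x+1-y)}Y_{12}(x+1)-\int_y^{x+1}e^{-2\eta(s-y)}v(s)Y_{22}(s)\,ds=O(1/\eta).
\]
This proves (iii). The same estimate on a longer interval and the third equation give $Y_{22}=I_q+O(1/\eta)$ on $[0,x+1]$. Hence $2\eta Y_{12}\to-v$ in $L^2(0,x)$, and
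\[
Y_{22}(x)=I_q+\frac1{2\eta}\int_0^xv^*v\,dy+o(1/\eta).
\]
The formula for $\mu_x$ follows.
\end{proof}

\begin{Tm}\label{main}
Let system (\ref{sys}) have a locally bounded potential $v$ and an admissible Weyl function $\vp$. Let $\g_1\ge\dots\ge\g_n$ be the weights of the harmonic section from Proposition \ref{ex}.
\begin{itemize}
\item[\rm(a)] Locally uniformly in $\BC_-\setminus\Sigma$, where $\Sigma$ is closed and polar,
\[
\lim_{x\to\infty}x^{-1}\log s_k\big(u(x,\la)\big)=\g_k(\la)\qquad(1\le k\le n).
\]
Moreover, $u$ has the local factorizations (\ref{fact}) with $N=x$.
\item[\rm(b)] The limit $\cM=\lim_{x\to\infty}x^{-1}\int_0^x\tr v^*v\,dy$ exists and is finite. It is determined by the expansion
\begin{equation}\label{wexp}
\g_{p+1}+\dots+\g_n=-q\eta+\frac{\cM\eta}{2|\la|^2}+O(|\la|^{-2}),\qquad\la\to\infty.
\end{equation}
\item[\rm(c)] $\cM=0$ if and only if the continuation of $\vp$ to $\Om$ is single-valued.
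\item[\rm(d)] If $E$ is finite, then the $\g_k$ are the values of $-\Im\int y\,d\la$ on a real algebraic curve $\chi(\la,y)=0$ of degree $n$ in $y$, and all periods of $y\,d\la$ are real.
\item[\rm(e)] Two admissible Weyl functions have the same $\g_k$ and $\cM$ if they are related by an invertible linear fractional transformation whose coefficients are meromorphic in $\Om$.
\end{itemize}
\end{Tm}

\begin{proof}
Assertions (a) and (d) follow from Lemma \ref{ver}, Theorem \ref{exp} and Proposition \ref{curve}. Put $w=\g_{p+1}+\dots+\g_n+q\eta$. By (a), (\ref{triv}) and continuity we have $|\g_k|\le\eta$, so that $w\ge0$. On the open set where $\g_p>\g_{p+1}$ the function $w$ is harmonic. This holds off $\Sigma$ by Proposition \ref{loc}, and the countable set $\Sigma\setminus E$ is removable.

For large $|\la|$ we have $d(h,h_0)<\eta$. Then $\g_p>\g_{p+1}$, the subspace $W_2$ belongs to the flag, and $w=w_2$. This harmonic function vanishes on $\BR$ and at infinity. By reflection, $w=c\,\eta/|\la|^2+O(|\la|^{-2})$ and $\beta_2(R)=2c$ for large $R$. Now (b) follows from Lemma \ref{ver} and Proposition \ref{mass}.

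Let $\cM=0$. Then $\beta_2(R)=0$ and $w\ge0$, so $w=0$ near infinity. At any zero of $w$ we have $\g_{p+1}=\dots=\g_n=-\eta$. Since $\sum\g_k=(p-q)\eta$, we also have $\g_1=\dots=\g_p=\eta$ there. So $w$ is harmonic near each of its zeros, and vanishes nearby by the minimum principle. Thus $w\equiv0$ in $\Om$.

The $q$-dimensional member of the flag of $h$ is then locally constant on $\widetilde\Om$, and therefore equals $W_2$ everywhere. By equivariance $W_2$ is invariant under deck transformations, which means that $\vp$ is single-valued. Conversely, if $\vp$ is single-valued, then $h_0$ extends to a harmonic section over $\Om$. By uniqueness $h=h_0$, and $\cM=0$. This proves (c).

In (e), the coefficient matrix defines a linear automorphism of $\BF^n$ which commutes with deck transformations and maps one graph onto the other. The induced isometry of $\cB$ preserves weights, and maps one section $h_0$ to the other. It remains to use uniqueness and (\ref{wexp}).
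\end{proof}

By (e), passing from $\vp_0$ to $\vp_0e^{-2i\la D}R$ changes neither the exponents nor the mean intensity. By (c), the potentials constructed in \cite{FKS} have mean intensity zero.

Now let $p=q=1$. A \emph{cut} for $\vp$ is a bounded, relatively closed set $K\subset\BC_-$ such that $E\subset K$, the complement $\BC_-\setminus K$ is connected, and $\vp$ continues from infinity to a single-valued meromorphic function in it. Let $a_K$ be the bounded solution of the Dirichlet problem in $\BC_-\setminus K$ with boundary values $\eta$, extended by $\eta$ to $K$. The half-plane capacity is $\hcap K=\lim_{\eta\to\infty}\eta\,a_K(-i\eta)$.

\begin{Cy}\label{scalar}
For $p=q=1$ we have $\cM=2\min\hcap K$, where the minimum is taken over all cuts for $\vp$.
\end{Cy}

\begin{proof}
Here $\g_2=-\g_1$ and $w=\eta-\g_1$. Let $K_*$ be the complement in $\BC_-$ of the unbounded component of $\{\la\in\Om:\g_1>0\}$. On that component the flag is locally constant, so $K_*$ is a cut. Moreover $w=a_{K_*}$ there, and (\ref{wexp}) gives $\cM=2\hcap K_*$.

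Let $a$ be a bounded Green potential in $\BC_-$. Suppose that its Riesz measure $\sigma=-\Delta a$ is carried by a bounded set on which $a=\eta$. Then
\begin{equation}\label{green}
\iint|\nabla a|^2=\int a\,d\sigma=\int\eta\,d\sigma=\pi\lim_{\eta\to\infty}\eta\,a(-i\eta).
\end{equation}
This applies to $w$. Indeed, $w$ is superharmonic because $\g_1=\max(g_1,g_2)$ locally, it is harmonic where $\g_1>0$, and its Riesz measure does not charge the polar set $E$. Hence $\iint|\nabla w|^2=\pi\cM/2$.

Let $K$ be any cut. Enlarging it with an arbitrarily small change of $\hcap K$, we may assume that it is a finite union of closed squares containing $E$ in its interior. Let $\psi_m$ be a radial cut-off function which equals $1$ for $|\la|\le m/2$ and $0$ for $|\la|\ge m$, with $|\nabla\psi_m|\le C/m$. Put $\tau=\eta-\psi_ma_K$. Consider the section which equals $o$ on $K$ and, off $K$, equals $-\tau$ on the continued graph of $\vp$ and $\tau$ off this graph. For large $m$ it has the same boundary values as the minimizer $h_m$ in the proof of Proposition \ref{ex}. Its energy density is $2|\nabla\tau|^2$.

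The energy density of $h_m$ is at least $|\nabla\g_1^{(m)}|^2+|\nabla\g_2^{(m)}|^2$, where $\g_k^{(m)}$ are its weights, extended by zero to $E_m$. If $a$ vanishes on the boundary of the half-disc $|\la|<m$, then over this half-disc $\iint|\nabla(\eta-a)|^2$ equals its area plus $\iint|\nabla a|^2$. Minimality of $h_m$ therefore gives
\[
\iint\Big(|\nabla(\eta-\g_1^{(m)})|^2+|\nabla(\eta+\g_2^{(m)})|^2\Big)\le2\iint|\nabla(\psi_ma_K)|^2.
\]
Both functions on the left converge to $w$. By (\ref{green}) the right-hand side tends to $2\pi\hcap K$. Lower semicontinuity yields $\pi\cM\le2\pi\hcap K$.
\end{proof}

\begin{Rk}{\rm
Let $p=q=1$, let $E=\{\la_0\}$, and let $\vp$ be not single-valued, with a branch point of any type. Put $\g=|\Im\sqrt{(\la-\la_0)(\la-\overline{\la_0})}|$. This function vanishes on the vertical segment which joins $\la_0$ to $\BR$. Off the segment, give the graph of $\vp$ the weight $-\g$ and all other vectors the weight $\g$. The two continuations of the graph to the segment are distinct, so they define an apartment in which this section has harmonic coordinates. By uniqueness the section is $h$. Thus $\cM=|\Im\la_0|^2$, as for a plane wave of amplitude $|\Im\la_0|$.}
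\end{Rk}

The assumption that $E$ is polar cannot simply be dropped. Let $\mathcal H$ be the Fr\'echet space of scalar functions which are holomorphic on the Riemann sphere outside the segment $[-i,-2i]$ and vanish at infinity. Each of them is a Weyl function by \cite[Theorem 2.3]{FKS}.

\begin{Pn}\label{sharp}
For a residual set of $\vp\in\mathcal H$ the potential satisfies
\[
0=\liminf_{x\to\infty}\frac1x\int_0^x|v|^2dy<\limsup_{x\to\infty}\frac1x\int_0^x|v|^2dy.
\]
\end{Pn}

\begin{proof}
By \cite[Remark 3.1]{FKS} we have $v(l)=(S_l^{-1}k)(l)$. Here $k$ is, up to normalization, the inverse Fourier transform of $\vp$, and the kernel of $S_l-I\ge0$ is quadratic in $k$. For $\vp\in\mathcal H$ the function $k$ is entire and depends continuously on $\vp$. So the mean $m_x(\vp)$ of $|v|^2$ over $[0,x]$ is continuous on $\mathcal H$.

The rational functions $r\in\mathcal H$ are dense by Runge's theorem, and they have $\cM=0$. The functions $r+\varepsilon\log\frac{\la+i}{\la+2i}$ with $\varepsilon\ne0$ are dense as well. By Theorem \ref{main} (c) and (e), they all have the same mean intensity $\cM_0>0$. Thus, for each $l\ge1$, the set of $\vp$ with $m_x(\vp)<1/l$ for some $x>l$ is open and dense. So is the set of $\vp$ with $m_x(\vp)>\cM_0/2$ for some $x>l$. Baire's theorem completes the proof.
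\end{proof}

\section{Focusing matrix NLSE}\label{time}

Consider the equation
\begin{equation}\label{NLS}
iv_t+v_{xx}+2vv^*v=0\qquad(x\in\BR,\ t\ge0).
\end{equation}
We call a solution \emph{regular} if $v$, $v_x$, $v_{xx}$, $v_t$ are continuous, and $v$, $v_x$ are bounded on each strip $\BR\times[0,T]$. For $p=q=1$ a regular solution exists for all initial data with bounded derivatives of every order \cite[Theorem 3]{KWXZ}. In the matrix case its existence is part of our hypothesis.

Equation (\ref{NLS}) is the compatibility condition of (\ref{sys}) and
\[
u_t=Fu,\qquad F=-2i\la^2j-2\la jV+iV_x+ijV^2.
\]
Let $u(x,t,\la)$ be the common solution with $u(0,0,\la)=I_n$. Let $\vp_+$ and $\vp_-$ be the Weyl functions of $v(\cdot,0)$ on the right and left semi-axes. Thus, for $t=0$ and large $\eta$, the second block column of $uG$ decays as $x\to+\infty$ and the first one decays as $x\to-\infty$. The evolution of Weyl functions used below goes back to \cite{Sa}.

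\begin{Tm}\label{nls}
Let $v$ be a regular solution of (\ref{NLS}) such that $\vp_\pm$ are admissible. Then there is a nondecreasing function $\cM(a)$ on $\BR$ such that
\[
\lim_{t\to\infty}\frac1t\int_{at}^{bt}\tr v(x,t)^*v(x,t)\,dx=\cM(b)-\cM(a)
\qquad\text{for all }a<b.
\]
Here $\cM(a)=\lim_{R\to\infty}\beta_2(R)$ is computed from the harmonic section for $\t=a\la-2\la^2$. The weights of this section are the limits of $t^{-1}\log s_k(u(at,t,\la))$ off a closed polar set. If $E$ is finite, they are given by an algebraic curve as in Proposition \ref{curve}.
\end{Tm}

\begin{proof}
Fix $T$. For $t\le T$ and $\eta\ge M_T$, with $M_T$ large, the equation
\[
\phi_+(x)=-\int_x^\infty e^{-2i\la(s-x)}\big(v+\phi_+v^*\phi_+\big)(s)\,ds
\]
has a unique solution with $\|\phi_+\|\le1$, by the contraction principle. It solves the Riccati equation $\phi_+'=2i\la\phi_++v+\phi_+v^*\phi_+$. Integrating the term with $v$ by parts, we get
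\begin{equation}\label{ric}
\|\phi_+\|\le C/|\la|,\qquad \phi_+=-v/(2\eta)+O(\eta^{-2})\quad\text{at }\la=-i\eta.
\end{equation}
In the same way we obtain a solution $\phi_-=O(1/|\la|)$ of $\phi_-'=-2i\la\phi_--v^*-\phi_-v\phi_-$. At time $t$, the solutions of (\ref{sys}) which decay at $+\infty$ are exactly those with values in the graph of $\phi_+$. Those which decay at $-\infty$ have values in the graph of $\phi_-$.

For fixed $\la$ the matrix $F$ is bounded on $\BR\times[0,T]$, so decay in $x$ is preserved in time. Therefore
\[
Y:=uGe^{-i(\la x-2\la^2t)j}=\begin{bmatrix}Z_1&\phi_+Z_2\\ \phi_-Z_1&Z_2\end{bmatrix},
\]
where $Z_1$ and $Z_2$ are identity matrices at $(0,0)$. In terms of the blocks of $F$,
\[
\partial_xZ_2=-v^*\phi_+Z_2,\qquad \partial_tZ_2=\big(F_{22}-2i\la^2+F_{21}\phi_+\big)Z_2.
\]
By (\ref{ric}) both coefficients are bounded for $\eta\ge M_T$. The same holds for $Z_1$. So, for fixed $(x,t)$, the function $Y$ is bounded in this half-plane and its off-diagonal blocks are $O(1/|\la|)$.

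In the strip $0<\eta<M_T$ the Hermitian part of $F$ is $O(1+|\la|)$, and so $\|Y\|\le Ce^{C|\la|}$ in the part of $\cU$ inside the strip. On the real axis $u$ is unitary. By the Phragm\'en--Lindel\"of principle $Y$ is bounded in all of $\cU$. Since $\tr F=-2i\la^2(p-q)$, the family $u_N=u(aN,N,\cdot)$ satisfies condition (A) with $\t=a\la-2\la^2$. Theorem \ref{exp} and Proposition \ref{curve} give the assertions about singular values.

Define $\mu(x,t)$ by (\ref{mu}), with $Z_2$ in place of $Y_{N,22}$. The equation for $\partial_xZ_2$ and (\ref{ric}) give
\[
\mu(bt,t)=\mu(at,t)+\int_{at}^{bt}\tr v^*v\,dx.
\]
By Proposition \ref{mass}, $\mu(at,t)/t\to\cM(a)$ for every $a$. The theorem follows.
\end{proof}

\begin{Rk}{\rm
Suppose that, for $x\ge l$ and for $x\le-l$, the initial value coincides with two potentials which have algebraic Weyl functions. These may be arbitrary plane waves or finite-gap potentials, with different polarizations on the two sides. Then $\vp_\pm$ are obtained from algebraic functions by linear fractional transformations with entire coefficients. Integrating the Riccati equations over $[-l,0]$ and $[0,l]$, with one integration by parts, shows that $\vp_\pm=O(1/|\la|)$ in $\cU$. So $\vp_\pm$ are admissible and $E$ is finite. Theorem \ref{nls} therefore covers smoothed steps and compactly supported perturbations of plane waves, for all $p$ and $q$ and along every ray.}
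\end{Rk}

\end{document}
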